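\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\title{Digital line segments with logarithmic error in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d$ we construct digital segments between all pairs of points of $\Z^d$ such that every part of a segment is again a segment, and a segment of length $n$ is within Hausdorff distance $O(d\log n)$ of the Euclidean one. For the $(3^d-1)$-neighbor topology our system satisfies all five axioms of consistent digital segments. For the $2d$-neighbor topology it satisfies four of them, and the fifth, prolongation, holds once at most $3d$ steps are removed from each end of a segment. The logarithmic order is optimal in both cases. We do not obtain exact prolongation together with a uniform error bound in the $2d$-neighbor topology.
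\end{abstract}

\section{Introduction}

Rounding a Euclidean segment to the integer lattice gives a good picture of that segment, but a poor geometry. Two rounded segments may meet, separate and meet again, and a part of a rounded segment need not be the rounded segment between its endpoints. The theory of consistent digital segments asks how much accuracy has to be given up to avoid this.

There are two standard ways to turn $\Z^d$ into a graph. In the \emph{grid graph}, $p$ and $q$ are adjacent if $\|p-q\|_1=1$. In the \emph{king's graph}, they are adjacent if $\|p-q\|_\infty=1$. For $d=3$ these are the $6$-neighbor and the $26$-neighbor topology. A system of digital segments assigns a path $S(p,q)$ from $p$ to $q$ to all $p,q\in\Z^d$. The following axioms are those of Chun et al.~\cite{CKNT09} and of Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS12}.

\begin{enumerate}
\item[(S1)] \emph{Grid path property:} $S(p,q)$ is a path in the grid graph.
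\item[(S2)] \emph{Symmetry property:} $S(q,p)$ is the reverse of $S(p,q)$.
\item[(S3)] \emph{Subsegment property:} If $r$ precedes $s$ on $S(p,q)$, then the part of $S(p,q)$ from $r$ to $s$ is $S(r,s)$.
\item[(S4)] \emph{Prolongation property:} $S(p,q)$ is a proper initial part of some $S(p,r)$.
\item[(S5)] \emph{Monotonicity property:} If $p_i=q_i$, then the $i$-th coordinate is constant on $S(p,q)$.
\end{enumerate}

We have stated (S3) in terms of subpaths. For monotone grid paths this is equivalent to the usual statement by inclusion of point sets. In the king's graph the first axiom reads as follows.

\begin{enumerate}
\item[(S1*)] \emph{King's path property:} $S(p,q)$ is a path in the king's graph.
\end{enumerate}

A system satisfying (S1)--(S5) is a \emph{consistent digital segment system (CDS)}. With (S1*) in place of (S1) we speak of a \emph{CDS in the king's graph}. A \emph{digital line} is a two-way infinite path all of whose finite subpaths are segments. In a CDS of either kind, prolonging alternately at the two ends shows that every segment lies on a digital line.

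We write $\|\cdot\|$ for the maximum norm, $H$ for the Hausdorff distance in this norm, and $\overline{pq}$ for the Euclidean segment. We call $H(\overline{pq},S(p,q))$ the \emph{error} of $S(p,q)$. The goal is the following condition, where the constant may depend on $d$.

\begin{enumerate}
\item[(H)] \emph{Small Hausdorff distance property:} The error of $S(p,q)$ is $O(\log(\|p-q\|+1))$.
\end{enumerate}

The planar case is well understood. Christ et al.~\cite{CPS12} derived a CDS satisfying (H) from a total order on $\Z$. A logarithmic error is unavoidable even for \emph{rays}, the segments with one fixed endpoint~\cite{CKNT09}. Both results have precursors in the work of Luby~\cite{Luby88}, where the lower bound is credited to H\aa stad.

For $d\ge3$ the constructions in the literature cover only some of the pairs $p,q$: the rays from one point~\cite{CKNT09}, or the pairs with $p_i\le q_i$ for all $i$~\cite{CPS12}. The difficulty is that segments with different sign patterns have parts in common coordinate planes, where they must agree. Christ et al.\ asked whether their method can be adapted to give a complete system. Chiu and Korman~\cite{CK18} determined the orders for which its direct extension does so. All the resulting systems have linear error, and they asked whether error $o(n)$ is possible for segments of length $n$.

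In this paper we digitalize the segments between all pairs of points, in every dimension, with logarithmic error. The main idea is to apply a total order to each coordinate separately, rather than to a signed sum of the coordinates, and to let the order decide which coordinates move together. Such a rule does not refer to the sign pattern at all. In the king's graph it gives a complete answer.

\begin{theorem}\label{t:king}
For every $d\ge2$ there is a CDS in the king's graph on $\Z^d$ that satisfies (H). If $\|p-q\|=n\ge1$, then $S(p,q)$ has exactly $n$ steps, and the point reached after $t$ steps is within distance $(d-1)\log_2(n+1)$ of $p+\frac tn(q-p)$.
\end{theorem}

In the grid graph, only a bounded number of steps at the ends of a segment can obstruct its prolongation.

\begin{theorem}\label{t:grid}
For every $d\ge2$ there is a system on $\Z^d$ that satisfies (S1), (S2), (S3) and (S5), has error at most $3(d-1)\log_2(\|p-q\|+1)+6$, and has the following properties.
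\begin{enumerate}
\item[(a)] Every segment with both endpoints in $3\Z^d$ lies on a digital line.
\item[(b)] Every segment lies on a digital line after at most $3d$ steps are removed from each end.
\end{enumerate}
\end{theorem}

By (a), the segments that lie on digital lines form a partial CDS in the sense of~\cite{CK18} which includes all pairs of points of $3\Z^d$. So all five axioms can be met exactly, for all slopes, if segments are drawn at three times the resolution of the input points.

For planar rays, giving up (S4) allows constant error~\cite{CKST20,GZ22}, and so does giving up (S5)~\cite{CKNT09}. For this reason the planar lower bound does not transfer directly to $\Z^d$, where Chiu et al.~\cite{CKST20} proved a bound of $\Omega(\log^{1/(d-1)}n)$ for rays. Nor does it apply to the two theorems above. We show that they are nevertheless optimal for fixed $d$, because for all pairs of points in the plane the subsegment property alone forces a logarithmic error.

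\begin{theorem}\label{t:lower}
There is a constant $c>0$ such that, for all sufficiently large $n$, every system on $\Z^2$ satisfying (S1*) and (S3) has a segment with $\|p-q\|\le n$ and error at least $c\log n$. The same holds on $\Z^d$, $d\geq 3$, for systems that also satisfy (S5).
\end{theorem}

We stress that we do not settle the question of Chiu and Korman in its literal form, which asks for (S1), exact (S4) and a uniform error bound at the same time.

In Section~\ref{s:def} we derive a CDS in the king's graph from an arbitrary total order on $\Z$. In Section~\ref{s:H} we choose the order and prove Theorem~\ref{t:king}. Theorems~\ref{t:grid} and~\ref{t:lower} are proved in Sections~\ref{s:grid} and~\ref{s:lower}. In Section~\ref{s:exact} we keep (S1)--(S5) exactly and give up uniformity instead, obtaining a CDS in which the rays from each fixed point have logarithmic error.

\section{Segments in the king's graph from a total order} \label{s:def}

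The \emph{unit} $(i,j)$ is the interval $[j,j+1]$ on the $i$-th coordinate axis. A \emph{group} is a nonempty set of units on distinct axes, and we regard a single unit as a group. For $p,q\in\Z^d$, let $U_i$ be the sequence of the $n_i=|q_i-p_i|$ units passed on axis $i$ on the way from $p_i$ to $q_i$. A \emph{schedule} from $p$ to $q$ is a sequence of groups that partitions $U_1\cup\dots\cup U_d$ and respects the order of each $U_i$. Reading a group as one step, we identify schedules with the paths from $p$ to $q$ in the king's graph that are monotone in every coordinate.

Let $\prec$ be a strict total order on $\Z$. The \emph{leader} of a group is its unit on the axis of smallest index. A group with leader $(i,j)$ \emph{ranks higher} than a group with leader $(i',j')$ if $i<i'$, or if $i=i'$ and $j\succ j'$. The groups of any one schedule are totally ordered by rank.

Let $A$ be a schedule of $m$ groups on the axes $1,\dots,k-1$, and let $B$ be a sequence of $n$ units on axis $k$. We \emph{merge} $A$ and $B$ as follows.
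\begin{itemize}
\item If $m\ge n$, we add the units of $B$, one each and in their order, to the $n$ highest groups of $A$.
\item If $m\le n$, we add the groups of $A$, one each and in their order, to the $m$ highest units of $B$.
\end{itemize}
In both cases the members of the longer sequence keep their positions, and the first member of the shorter sequence goes to the earliest selected position, the second to the next, and so on. For $m=n$ the two rules agree. We define $S_\prec(p,q)$ by starting with $U_1$ and merging successively with $U_2,\dots,U_d$. In the plane, and for slopes between $0$ and $1$, this is the rule of~\cite{CPS12} after a shear.

\medskip\noindent
{\bf Example.} Let $\prec$ be the natural order, $p=(0,0,0)$ and $q=(2,4,3)$. Write $x_j,y_j,z_j$ for the units on the three axes. The two highest units of $U_2$ are $y_2$ and $y_3$, so the first merge gives $y_0,\ y_1,\ x_0y_2,\ x_1y_3$. The lowest of these four groups is $y_0$, so the second merge gives $y_0,\ y_1z_0,\ x_0y_2z_1,\ x_1y_3z_2$. The segment visits $(0,0,0)$, $(0,1,0)$, $(0,2,1)$, $(1,3,2)$, $(2,4,3)$.
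\medskip

A standard way to prove the subsegment property is to exhibit the paths as unique optima of an additive weight. As $\Z$ is countable, there is a map $\varphi:\Z\to\R$ with $\varphi(j)<\varphi(j')$ whenever $j\prec j'$. For a group $g$ with leader $(i,j)$ and for $1\le k\le d$, put
\[
w_k(g)=\begin{cases}
(1,\,-i,\,\varphi(j)+\varphi(j')) & \text{if $k>i$ and $g$ contains a unit $(k,j')$},\\
(0,0,0) & \text{otherwise.}
\end{cases}
\]
The \emph{weight} of $g$ is $(w_1(g),\dots,w_d(g))\in\R^{3d}$. The weight of a sequence of groups is the sum of their weights, and weights are compared lexicographically.

\begin{obs}\label{o:fuse}
If two groups have no axis in common, then the weight of their union is greater than the sum of their weights.
\end{obs}

Indeed, let $k$ be the larger of the axes of the two leaders. Taking the union does not change the totals of $w_1,\dots,w_{k-1}$, and it raises the first entry of $w_k$ from $0$ to $1$.

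\begin{lemma}\label{l:opt}
$S_\prec(p,q)$ is the unique schedule of maximum weight from $p$ to $q$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ there is only one schedule. For $d>1$, we project a schedule by deleting the units on axis $d$ and discarding empty groups. This preserves $w_1,\dots,w_{d-1}$, and every schedule between the projected endpoints arises in this way. By induction, a schedule of maximum weight therefore projects to the schedule $A$ obtained by merging $U_1,\dots,U_{d-1}$, and it maximizes $w_d$ subject to this.

Let $A$ have $m$ groups. The first entry of $w_d$ counts the units of $U_d$ that are joined to a group of $A$. Its maximum is $s=\min(m,n_d)$. The schedules attaining it correspond bijectively to the choices of $s$ members of the longer sequence.

If $m\le n_d$, the second entry does not depend on the choice, and the third is largest exactly for the $s$ highest units. If $m\ge n_d$, all of $U_d$ is used. The second entry then forces us to choose groups whose leaders have the smallest possible axes. Among leaders on the same axis, the third entry forces us to choose the $\prec$-greatest ones. So the $s$ highest groups are chosen.
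\end{proof}

\begin{theorem}\label{t:order}
For every total order $\prec$, the segments $S_\prec(p,q)$ form a CDS in the king's graph.
\end{theorem}

\begin{proof}
We check the axioms in turn.
\begin{itemize}
\item[(S1*)] Every schedule is a path in the king's graph.

\item[(S2)] Reversal is a weight-preserving bijection from the schedules from $p$ to $q$ to the schedules from $q$ to $p$. Now apply Lemma~\ref{l:opt}.

\item[(S3)] If the part of $S_\prec(p,q)$ from $r$ to $s$ were not $S_\prec(r,s)$, then replacing it by $S_\prec(r,s)$ would give a schedule of greater weight, contrary to Lemma~\ref{l:opt}.

\item[(S4)] Choose signs $\sigma_i=\pm1$ with $\sigma_i(q_i-p_i)\ge0$, and let $b_i$ be the unit between $q_i$ and $q_i+\sigma_i$ on axis $i$. We show by induction on $d$ that appending a suitable group $g\subseteq\{b_1,\dots,b_d\}$ to $S=S_\prec(p,q)$ gives a segment. This is clear for $d=1$.

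For $d>1$, the segment $S$ is the merge of a segment $A$ in $\Z^{d-1}$, with $m$ groups, and of $B=U_d$, with $n$ units. By induction, appending some group $g'$ to $A$ gives a segment $A^+$. Let $B^+$ be $B$ followed by $b_d$. The merge of $A$ or $A^+$ with $B$ or $B^+$ is a segment by definition.

\emph{Case 1.} $m=n$. The merge of $A^+$ and $B^+$ is $S$ followed by $g'\cup\{b_d\}$.

\emph{Case 2.} $m>n$. Let $X$ be the set of the $n$ highest groups of $A$. If $g'$ is among the $n+1$ highest groups of $A^+$, then these groups form the set $X\cup\{g'\}$, and the merge of $A^+$ and $B^+$ is $S$ followed by $g'\cup\{b_d\}$. Otherwise $X$ is also the set of the $n$ highest groups of $A^+$, and the merge of $A^+$ and $B$ is $S$ followed by $g'$.

\emph{Case 3.} $m<n$. We argue as in Case 2 with the two sequences exchanged, and append either $g'\cup\{b_d\}$ or $\{b_d\}$.

\item[(S5)] If $p_i=q_i$, then $U_i$ is empty. \qedhere
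\end{itemize}
\end{proof}

Merging with an empty sequence changes nothing. Hence the proof of (S4) can be carried out using only the axes on which $p$ and $q$ differ, which gives the following.

\begin{obs}\label{o:flat}
If $p\ne q$, then $S_\prec(p,q)$ lies on a digital line on which every coordinate with $p_i=q_i$ is constant.
\end{obs}

\section{An order with small Hausdorff distance} \label{s:H}

As in the planar constructions~\cite{CKNT09,CPS12}, we use an order that comes from the van der Corput sequence~\cite{vdC35}. For $j\in\Z$ and $r\ge0$, let $\varepsilon_r(j)\in\{0,1\}$ be the parity of $\lfloor j/2^r\rfloor$. Distinct integers have distinct digit sequences $(\varepsilon_0,\varepsilon_1,\dots)$. From now on, $j\prec j'$ means that the digit sequence of $j$ is lexicographically smaller than that of $j'$.

We need two lemmas. The first is the classical discrepancy estimate for this order, and we include its short proof.

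\begin{lemma}\label{l:balance}
Let $I$ be a set of $n\ge1$ consecutive integers, split into two intervals $J$ and $J'$, and let $X$ consist of the $m$ greatest elements of $I$ under $\prec$. Then
\[
\Bigl|\,|X\cap J|-\frac mn|J|\,\Bigr|\le\log_2(n+1).
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $u$ be the $\prec$-smallest element of $X$, and put $\alpha=1-\sum_{r\ge0}\varepsilon_r(u)2^{-r-1}$. Among $2^k$ consecutive elements of $I$, every pattern $(\varepsilon_0,\dots,\varepsilon_{k-1})$ occurs once. The number of patterns greater than that of $u$ is
\[
G=2^k-1-\sum_{r<k}\varepsilon_r(u)2^{k-1-r}.
\]
So either $G$ or $G+1$ of these elements belong to $X$. As $G\le\alpha2^k\le G+1$, this number differs from $\alpha2^k$ by at most $1$.

An interval with at most $n$ elements splits into at most $\log_2(n+1)$ intervals whose sizes are powers of two. Hence $x=|X\cap J|-\alpha|J|$ and $x'=|X\cap J'|-\alpha|J'|$ are at most $\log_2(n+1)$ in absolute value. Finally, $|X\cap J|-\frac mn|J|=(|J'|x-|J|x')/n$.
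\end{proof}

The second lemma shows that repeated merging never requires more than this one-dimensional estimate. Fix $p\ne q$. We say that axis $k$ \emph{follows} axis $i$ if $n_k\le n_i$ and the groups of $S_\prec(p,q)$ that contain a unit of $U_k$ are exactly those that contain one of the $n_k$ highest units of $U_i$. Put $m_0=0$ and $m_k=\max(n_1,\dots,n_k)$, and call $k$ a \emph{record} if $n_k>m_{k-1}$.

\begin{lemma}\label{l:follow}
Every axis $k$ with $n_k\ge1$ that is not a record follows a record. Every record other than the last follows the next record. The last record has a unit in every group.
\end{lemma}

\begin{proof}
Let $A_k$ be the schedule obtained by merging $U_1,\dots,U_k$. It has $m_k$ groups, and later merges neither split nor unite them. We claim that for $1\le s\le m_k$ there is a record $i\le k$ such that the $s$ highest groups of $A_k$ are those containing the $s$ highest units of $U_i$.

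We use induction on $k$, starting with the empty schedule $A_0$. If $k$ is not a record, the $k$-th merge creates no group and changes no leader, so the claim persists. If $k$ is a record, the old groups keep their leaders and receive the $m_{k-1}$ highest units of $U_k$. The other units of $U_k$ become new groups, which rank below all the old ones. So for $s\le m_{k-1}$ the claim holds by induction, and for $s>m_{k-1}$ it holds with $i=k$.

If $k$ is not a record, its units are added to the $n_k$ highest groups of $A_{k-1}$, and the claim gives the first statement. If $k$ is a record, every group of $A_k$ contains a unit of $U_k$, and no group is created before the next record $k'$. If $k'$ exists, these $n_k$ groups are added to the $n_k$ highest units of $U_{k'}$. This gives the other two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:king}]
By Theorem~\ref{t:order} the system is a CDS in the king's graph, and $S_\prec(p,q)$ has $m_d=n$ steps. Fix $t$. Let $t_k$ be the number of units of $U_k$ in the first $t$ groups, and put $e_k=t_k-n_kt/n$. We have to bound $|e_k|$.

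If $n_k=0$ or $k$ is the last record, then $e_k=0$. If $k$ follows $i$, then Lemma~\ref{l:balance}, applied to $U_i$ and its first $t_i$ units, gives
\[
|e_k|\le\Bigl|t_k-\frac{n_k}{n_i}t_i\Bigr|+\frac{n_k}{n_i}|e_i|\le\log_2(n+1)+|e_i|.
\]
By Lemma~\ref{l:follow}, at most $d-1$ applications of this inequality lead from any axis with $n_k\geq1$ to the last record. So $|e_k|\le(d-1)\log_2(n+1)$. Every point of $\overline{pq}$ is within $1/2$ of one of the points $p+\frac tn(q-p)$, and (H) follows.
\end{proof}

\section{Segments in the grid graph} \label{s:grid}

We now place the king's graph on $3\Z^d$ and replace each of its edges by a staircase. The main task is to treat arbitrary endpoints so that the subsegment property survives, also for points in the middle of a staircase.

The \emph{block} $(i,j)$ is the interval $[3j,3j+3]$ on axis $i$. Blocks take over the role of units, so a group of blocks has a weight as in Section~\ref{s:def}. To break ties, we fix an enumeration $g_1,g_2,\dots$ of all groups and append a last coordinate $2^{-\nu}$ to the weight of $g_\nu$. Different finite sets of groups now have different total weights. Observation~\ref{o:fuse} and Lemma~\ref{l:opt} remain true.

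Fix $p,q\in\Z^d$, and let $\sigma_i$ be the sign of $q_i-p_i$. A monotone grid path from $p$ to $q$ makes $|q_i-p_i|$ steps on axis $i$, and we have to decide how to interleave them. A step has \emph{phase} $1$, $2$ or $3$ according to whether it covers the first, middle or last third of its block, in the direction of travel. The steps in one block form a \emph{piece}, and the \emph{type} of a piece is the list of its phases. The possible types are
\[
123,\qquad 23,\ \ 3,\qquad 12,\ \ 1,\qquad 2.
\]
We call a piece \emph{full} if its type is $123$, and \emph{short} if its type is $2$. A piece without phase $1$ is the first on its axis, and a piece without phase $3$ is the last on its axis. In particular, a short piece is the only one on its axis.

A \emph{plan} for $(p,q)$ is a sequence of groups of pieces that partitions the pieces that are not short, respects their order on each axis, and satisfies two conditions.
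\begin{enumerate}
\item[(P1)] All pieces of type $23$ or $3$ are in the first group. All pieces of type $12$ or $1$ are in the last group.
\item[(P2)] A group with a piece of type $3$ has no step of phase $1$. A group with a piece of type $1$ has no step of phase $3$.
\end{enumerate}
As before, a group is nonempty and has at most one piece on each axis. A plan always exists: take one group for the pieces of types $23$ and $3$, then the full pieces one at a time, then one group for the pieces of types $12$ and $1$, and omit empty groups. The weight of a plan is computed by replacing each piece with its block.

\begin{lemma}\label{l:plan}
There is a unique plan of maximum weight.
\end{lemma}

\begin{proof}
Two plans of equal weight consist of the same groups. If they are different, then some two groups are consecutive in the first plan and appear in the opposite order in the second. These groups have no axis in common. They contain only full pieces, since by (P1) any other group is first in both plans or last in both plans. Replacing them by their union in the first plan gives a plan, and its weight is greater by Observation~\ref{o:fuse}.
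\end{proof}

Take the plan of maximum weight. Add the short pieces with $\sigma_i=+1$ to its first group, and those with $\sigma_i=-1$ to its last group. If the plan is empty, the short pieces form a single group. We call the resulting groups \emph{rounds}. The path $T(p,q)$ performs the rounds one after another. Within a round, the steps are made in order of increasing phase, and steps of equal phase in order of increasing $\sigma_i\cdot i$, where $i$ is the axis of the step.

\medskip\noindent
{\bf Example.} Let $p=(1,0)$ and $q=(6,3)$. The first axis has a piece of type $23$ in block $0$ and a full piece in block $1$. The second axis has one full piece. Since $1\succ0$, the best plan joins the two full pieces. So $T(p,q)$ goes right twice, and then right and up alternately, three times each.
\medskip

\begin{lemma}\label{l:axioms}
The paths $T(p,q)$ satisfy (S1), (S2), (S3) and (S5).
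\end{lemma}

\begin{proof}
The path $T(p,q)$ is a monotone grid path, which gives (S1) and (S5).

Exchanging $p$ and $q$ exchanges the phases $1$ and $3$ and changes all signs $\sigma_i$. Thus reversal is a weight-preserving bijection between the plans for $(p,q)$ and those for $(q,p)$. Each short piece is added to the same group as before, and the order within each round is reversed. This gives (S2).

For (S3), let $p\neq q$ and let $p'$ be the second point of $T(p,q)$. By (S2) and induction, it is enough to show that deleting the first step of $T(p,q)$ leaves $T(p',q)$. Let $\Pi$ be the best plan for $(p,q)$, and let $P$ be the piece containing the first step. In passing to $(p',q)$, the piece $P$ loses its first step and all other pieces stay the same. We show that the rounds do not change otherwise, apart from the removal of a round that has become empty. We distinguish cases by the type of $P$.

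\emph{Case 1.} $P$ has type $2$. The two pairs have the same plans, and the other short pieces are placed as before.

\emph{Case 2.} $P$ has type $123$, which becomes $23$. The first group of $\Pi$ has a step of phase $1$, so by (P1) and (P2) there is no piece of type $3$. Hence the plans for $(p',q)$ are exactly the plans for $(p,q)$ that have $P$ in their first group. They include $\Pi$, which therefore remains the best plan.

\emph{Case 3.} $P$ has type $23$, which becomes $3$. The plans for $(p',q)$ are exactly the plans for $(p,q)$ whose first group has no step of phase $1$. They include $\Pi$, because the first round begins with a step of phase $2$. So $\Pi$ remains the best plan.

\emph{Case 4.} $P$ has type $3$. Then all steps of the first round have phase $3$. It follows that there is no piece of type $23$, and that the first round contains no short piece. By (P1) and (P2), every plan for $(p,q)$ begins with the same group $\Gamma$, the set of all pieces of type $3$. Likewise, every plan for $(p',q)$ begins with $\Gamma\setminus\{P\}$ if this set is nonempty. Removing $P$, and discarding the first group if it becomes empty, is therefore a bijection between the two sets of plans. It changes all weights by the same vector, so it takes $\Pi$ to the best plan. Any short pieces have $\sigma_i=-1$ and lie in a last round different from the first, where they stay.

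\emph{Case 5.} $P$ has type $12$ or $1$, so it becomes short or disappears. By (P1), the first group of $\Pi$ is also the last, and $T(p,q)$ is a single round. The remaining pieces of this group, if any, still satisfy (P1) and (P2) as a single group. By repeated use of Observation~\ref{o:fuse}, this group is heavier than any other partition of these pieces. So all remaining steps again form a single round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grid}]
By Lemma~\ref{l:axioms}, it remains to prove (a), (b) and the error bound.

Call a pair $(r,s)$ \emph{aligned} if $r_i$ and $s_i$ are multiples of $3$ whenever $r_i\ne s_i$. For such a pair all pieces are full, so the plans are just the schedules of the blocks. By Lemma~\ref{l:opt}, $T(r,s)$ is then obtained from a segment $S_\prec$ by scaling the moving coordinates by $3$, keeping the other coordinates at their values in $r$, and expanding each step into a round. If $r\ne s$, expand in the same way the digital line given by Observation~\ref{o:flat}. Every part of the resulting path that consists of whole rounds is the segment $T$ of an aligned pair. By (S3), this path is a digital line, and it contains $T(r,s)$. If $r=s$, any axis-parallel line through $r$ will do. In particular, (a) holds.

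Now let $p,q$ be arbitrary. Only the first and the last round of $T(p,q)$ can contain pieces that are not full, and a round has at most $3d$ steps. Removing these rounds leaves a path between an aligned pair $(r,s)$, possibly with $r=s$. By (S3) this path is $T(r,s)$, which proves (b).

A round changes each coordinate by at most $3$. So $H(\overline{pq},\overline{rs})\le3$, and every point of $T(p,q)$ is within $3$ of the set $V$ consisting of $r$ and the endpoints of the rounds of $T(r,s)$. Put $D=3(d-1)\log_2(\|p-q\|+1)$. By Theorem~\ref{t:king}, every point of $V$ is within $D$ of $\overline{rs}$, and every point of $\overline{rs}$ is within $D+3/2$ of $V$. Hence the error is at most $D+6$.
\end{proof}

\section{A lower bound from the subsegment property} \label{s:lower}

By (S5), a system on $\Z^d$ restricts to a system on a coordinate plane, so it is enough to prove Theorem~\ref{t:lower} for $d=2$. As in Schmidt's theorem on the discrepancy of sequences~\cite{Sch72}, we let the oscillation of an error function grow from one scale to the next. It grows when segments of noticeably different slopes share a long subpath. The additional ingredient is an entropy count, which shows that (S3) forces such sharing.

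Let $N=4^h$ with $h$ large. For $\lambda=(a,b)\in\{0,\dots,N-1\}^2$, consider the digital segment from $(0,a)$ to $(N,b)$, and put $s_\lambda=(b-a)/N$. Suppose that all these segments have error at most $K/2$, where $K\ge2$. For $t\in\{0,\dots,N\}$, let $(t,F_\lambda(t))$ be the first point of the segment with first coordinate $t$. Since $|s_\lambda|\le1$, the function
\[
e_\lambda(t)=F_\lambda(t)-a-s_\lambda t
\]
satisfies $|e_\lambda(t)|\le K$. The points $(t,F_\lambda(t))$ are visited in order of increasing $t$, so (S3) has the following consequence.

\begin{obs}\label{o:agree}
For any $\lambda$ and $\mu$, the integers $t$ with $F_\lambda(t)=F_\mu(t)$ form an interval, possibly empty.
\end{obs}

A \emph{window} of level $j$ is an interval $[k4^j,(k+1)4^j]\subseteq[0,N]$ with $k\in\Z$. There are $u_j=N/4^j$ of them. Choose $\lambda$ and a window $I_0$ of level $0$ uniformly and independently, and let $I_j$ be the window of level $j$ containing $I_0$. Let $C_j$ be the set of all $\mu$ with $F_\mu=F_\lambda$ on the integers of $I_j$. Then $C_0\supseteq C_1\supseteq\dots\supseteq C_h\ni\lambda$. Put
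\[
\delta_j(\mu)=4^j|s_\mu-s_\lambda|,\qquad \gamma_j=\frac1{|C_j|}\sum_{\mu\in C_j}\delta_j(\mu).
\]

We first estimate the size of $C_j$. Suppose $4^j\ge K$. By Observation~\ref{o:agree}, the restriction of $F_\mu$ to $I_j$ is determined by its value at the left end, for which there are at most $3N$ possibilities, and by its total increment, for which there are at most $7\cdot4^j$. For a fixed window, the mean of $1/|C_j|$ is the number of different restrictions divided by $N^2$. Hence
\begin{equation}\label{e:small}
\E\,\frac1{|C_j|}\le\frac{21}{u_j}\qquad\text{if }4^j\ge K.
\end{equation}
In the other direction, if $\mu\in C_j$, then the Euclidean segments of $\lambda$ and $\mu$ differ in height by at most $2K$ at both ends of $I_j$. So the integer $N(s_\mu-s_\lambda)$ is at most $4Ku_j$ in absolute value, and for each of its values there are at most $4K+1$ choices of $\mu$. Hence
\begin{equation}\label{e:large}
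|C_j|\le45K^2u_j.
\end{equation}

\begin{lemma}\label{l:osc}
We have $\sum_{j=1}^h\E\gamma_j\le16K$.
\end{lemma}

\begin{proof}
For a window $I$, let $\rho_\lambda(I)$ be the difference and $m_\lambda(I)$ the average of the maximum and the minimum of $e_\lambda$ on the integers of $I$. Let $Q_1,\dots,Q_4$ be the quarters of $I_j$, from left to right. For $i=1,2$, put $\Delta_i(\lambda)=m_\lambda(Q_{i+2})-m_\lambda(Q_i)$. Comparing the maximum on one of these two quarters with the minimum on the other gives
\begin{equation}\label{e:osc}
\rho_\lambda(I_j)\ge\tfrac12\bigl(\rho_\lambda(Q_i)+\rho_\lambda(Q_{i+2})\bigr)+|\Delta_i(\lambda)|.
\end{equation}

If $\mu\in C_j$, then $e_\lambda-e_\mu$ agrees on $I_j$ with an affine function $f$ of slope $s_\mu-s_\lambda$. For each quarter $Q$, the number $m_\lambda(Q)-m_\mu(Q)$ lies between the minimum and the maximum of $f$ on $Q$. As $Q_i$ and $Q_{i+2}$ are at distance $4^{j-1}$, we get
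\[
|\Delta_i(\lambda)|+|\Delta_i(\mu)|\ge|\Delta_i(\lambda)-\Delta_i(\mu)|\ge\delta_j(\mu)/4.
\]
If $\mu$ is chosen uniformly from $C_j$, then $(\mu,I_j)$ has the same distribution as $(\lambda,I_j)$. So $\E|\Delta_i(\lambda)|\ge\E\gamma_j/8$. Averaging \eqref{e:osc} over $i=1,2$ now gives
\[
\E\rho_\lambda(I_j)\ge\E\rho_\lambda(I_{j-1})+\E\gamma_j/8.
\]
We sum over $j$ and use $0\le\rho_\lambda\le2K$.
\end{proof}

By \eqref{e:small} and \eqref{e:large}, the sets $C_j$ shrink by a factor of about $4$ per level. The next lemma shows that this is impossible if the $\gamma_j$ are small. Put $\eta=10^{-3}$.

\begin{lemma}\label{l:entropy}
If $K\le4^j\le\eta N/K$, then
\[
\E\ln\frac{|C_j|}{|C_{j+1}|}\le0.8+6000\,\E\gamma_j.
\]
\end{lemma}

\begin{proof}
Write $u=u_j$, $v=\eta u\ge K$ and $D=C_j\setminus C_{j+1}$, and define
\[
Y=\frac1u\sum_{\mu\in D}\Bigl(1+\frac{\delta_j(\mu)}\eta\Bigr)^{-3},\qquad Z=\frac u{|C_{j+1}|}.
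\]
By \eqref{e:small}, $\E Z\le84$.

To bound $\E Y$, fix $\lambda$ and $\mu$. We have $\mu\in D$ exactly when the interval of Observation~\ref{o:agree} covers $I_j$ but not $I_{j+1}$. This holds for at most $6$ windows of level $j$, so it has probability at most $6/u$. Let $k=N(s_\mu-s_\lambda)\in\Z$, so that $\delta_j(\mu)/\eta=|k|/v$. If $F_\lambda$ and $F_\mu$ agree anywhere, then their values at $0$ differ by at most $|k|+2K$. For given $\lambda$ and $k$ this leaves at most $2|k|+4K+1\le5v(1+|k|/v)$ choices of $\mu$. Therefore
\[
\E Y\le\frac{30v}{u^2}\sum_{k\in\Z}\Bigl(1+\frac{|k|}v\Bigr)^{-2}\le\frac{30v(1+2v)}{u^2}\le90\eta^2.
\]

Let $x=|D|/|C_{j+1}|$. If $x\ge1$, then $|D|\ge|C_j|/2$, so the mean of $\delta_j$ over $D$ is at most $2\gamma_j$. By convexity, $uY\ge|D|(1+2\gamma_j/\eta)^{-3}$, that is, $x\le YZ(1+2\gamma_j/\eta)^3$. Whether or not $x\ge1$, we obtain
\[
\frac{|C_j|}{|C_{j+1}|}=1+x\le2(1+YZ)(1+2\gamma_j/\eta)^3.
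\]
We take logarithms and use $\ln(1+y)\le\min(y,\sqrt y)$ and the Cauchy--Schwarz inequality. This gives
\[
\E\ln\frac{|C_j|}{|C_{j+1}|}\le\ln2+\sqrt{\E Y\cdot\E Z}+\frac6\eta\,\E\gamma_j\le0.7+0.09+6000\,\E\gamma_j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $N=4^h$ be the largest power of $4$ not exceeding $n$. We have to show $K=\Omega(h)$, so we may assume $K\le h$. Then Lemma~\ref{l:entropy} applies to $J=h-O(\log h)$ consecutive levels $j_0,\dots,j_0+J-1$, where $j_0\ge1$ and $j_0+J\le h$. By \eqref{e:small} and Jensen's inequality, $\E\ln|C_{j_0}|\ge\ln(u_{j_0}/21)$. Combining this with \eqref{e:large} and with Lemmas~\ref{l:entropy} and~\ref{l:osc}, we get
\[
J\ln4-\ln(945K^2)\le\E\ln\frac{|C_{j_0}|}{|C_{j_0+J}|}\le0.8\,J+96000\,K.
\]
Since $\ln4>1.3$, this implies $K=\Omega(h)$.
\end{proof}

\section{Exact prolongation in the grid graph} \label{s:exact}

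We finish with a system that satisfies (S1)--(S5) as stated, at the price of an error bound that depends on the position of the segment. It combines the rule of~\cite{CPS12} for segments of positive slope with a reflection in the coordinate hyperplanes. The use of distinguished hyperplanes resembles the waterline example of the same paper.

\begin{theorem}\label{t:exact}
For every $d\ge2$ there is a CDS in the grid graph on $\Z^d$ in which the segment from $p$ to $q$ has error at most
\[
\min(\|p\|,\|q\|)+2\log_2(\|p-q\|_1+1)+1.
\]
In particular, the rays from each fixed point have logarithmic error.
\end{theorem}

\begin{proof}
Call a grid step \emph{inward} if it decreases $\|\cdot\|_1$, and \emph{outward} otherwise. Its \emph{level} is the smaller of the $\ell_1$-norms of its ends. A path with only inward steps, or with only outward steps, is \emph{sorted} if the index of the axis of a step is a nondecreasing function of its level with respect to $\prec$.

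Consider the monotone grid paths from $p$ to $q$ in which all inward steps precede all outward steps, and both parts are sorted. There is exactly one such path. Indeed, the two parts must meet at the coordinatewise median $m$ of $p$, $q$ and $0$. In each part the set of levels and the number of steps on each axis are then prescribed, and there is one sorted way to assign axes to levels. We take this path as the segment. Its defining property is preserved under reversal and under taking subpaths, so (S1), (S2), (S3) and (S5) hold.

For (S4) we may assume $p\ne q$. Consider the last nonempty part of the segment, and let $\ell$ be the integer that continues its sequence of levels. Among the levels of this part, take one that is adjacent to $\ell$ when they are ordered together with $\ell$ by $\prec$. Let $i$ be the axis of the step at that level. We append a step on axis $i$, in the direction in which the path already moves on this axis. If the new step is of the same kind as the last part, it has level $\ell$, and this part remains sorted. Otherwise the last part is inward and $q_i=0$, and the new step forms a sorted outward part by itself. In both cases we obtain a segment.

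For the error, assume $\|p\|\le\|q\|$. The inward part, including $m$, stays within $\|p\|$ of $p$, so $H(\overline{pq},\overline{mq})\le\|p\|$. In the outward part, the steps on the axes $k,\dots,d$ occupy the $\prec$-greatest levels. Applying Lemma~\ref{l:balance} for $k$ and for $k+1$ shows that the $k$-th coordinate differs from that of the uniform motion along $\overline{mq}$ by at most $2\log_2(\|p-q\|_1+1)$. The bound follows.
\end{proof}

So logarithmic error can be achieved in every dimension if we allow diagonal steps, or a bounded defect in the prolongation, or an additive constant that depends on one endpoint. We leave open whether it can be achieved in every dimension with none of these concessions.

\begin{thebibliography}{9}

\bibitem{CK18}
M.-K. Chiu and M.~Korman.
High dimensional consistent digital segments.
\emph{SIAM J. Discrete Math.}, 32, 2018. arXiv:1612.02483.

\bibitem{CKST20}
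M.-K. Chiu, M.~Korman, M.~Suderland, and T.~Tokuyama.
Distance bounds for high dimensional consistent digital rays and 2-D partially-consistent digital rays.
In \emph{Proc. ESA}, 2020. arXiv:2006.14059.

\bibitem{CPS12}
T.~Christ, D.~P\'alv\"olgyi, and M.~Stojakovi\'c.
Consistent digital line segments.
\emph{Discrete Comput. Geom.}, 47:691--710, 2012. arXiv:1009.2142.

\bibitem{CKNT09}
J.~Chun, M.~Korman, M.~N\"ollenburg, and T.~Tokuyama.
Consistent digital rays.
\emph{Discrete Comput. Geom.}, 42:359--378, 2009.

\bibitem{GZ22}
M.~Gibson-Lopez and S.~Zamarripa.
Optimal bounds for weak consistent digital rays in 2D.
In \emph{Proc. SWAT}, 2022. arXiv:2205.03450.

\bibitem{Luby88}
M.~G. Luby.
Grid geometries which preserve properties of Euclidean geometry: a study of graphics line drawing algorithms.
In \emph{Theoretical Foundations of Computer Graphics and CAD}, pages 397--432. Springer, 1988.

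\bibitem{Sch72}
W.~M. Schmidt.
Irregularities of distribution, VII.
\emph{Acta Arith.}, 21:45--50, 1972.

\bibitem{vdC35}
J.~G. van der Corput.
Verteilungsfunktionen I, II.
\emph{Proc. Akad. Wetensch. Amsterdam}, 38:813--821, 1058--1066, 1935.

\end{thebibliography}

\end{document}
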